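\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\gt}{\mathfrak t}
\newcommand{\g}{\gamma}
\newcommand{\f}{\varphi}
\newcommand{\bO}{\bar\Omega}
\newcommand{\xs}{x^{\rm sf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sH}{\mathsf H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Instanton prepotentials]{On Instanton Prepotentials and Gaiotto--Moore--Neitzke Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

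\begin{abstract}
The construction of hyperk\"ahler metrics proposed by Gaiotto, Moore and Neitzke is established over the regular part of the base, in every dimension and signature. The BPS spectrum may be infinite, with dense rays and dense walls. An exponential bound on the spectrum is required at one point off the walls, and is shown to persist under wall-crossing. The whole spectrum is encoded in a single unconstrained prepotential. For large radius, the associated bridge solves the Riemann--Hilbert problem and the integral equation of the construction. It determines a metric which is real analytic across all walls and exponentially close to the semi-flat one.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the existence of the instanton corrected hyperk\"ahler metrics of Gaiotto, Moore and Neitzke \cite{GMN,Ne}. They are to live on a torus bundle $M$ over a special K\"ahler manifold $B$. The input consists of a lattice of charges $\Gamma$, a central charge $Z$, a radius $R>0$ and a spectrum of BPS indices $\Omega_u(\g)$, $u\in B$, which obeys the wall-crossing formula of Kontsevich and Soibelman \cite{KS1}.

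The proposal is to solve the equation
\begin{equation}\label{tba}
X_\beta(\zeta)=X^{\rm sf}_\beta(\zeta)\exp\Big[-\frac1{4\pi i}\sum_{\g}\Omega_u(\g)\langle\beta,\g\rangle
\int_{\ell_\g}\frac{d\zeta'}{\zeta'}\,\frac{\zeta'+\zeta}{\zeta'-\zeta}\,\log\big(1-X_\g(\zeta')\big)\Big]
\end{equation}
and to use the $X_\beta$ as Darboux coordinates on a twistor space. Here $\ell_\g=-Z_u(\g)\R_{>0}$, and the $X^{\rm sf}_\beta$ are the coordinates of the semi-flat metric. For large $R$, the result is expected to be a smooth hyperk\"ahler metric.

Three difficulties arise when the spectrum is infinite. The rays $\ell_\g$ may be dense, so that the poles of the kernel accumulate on the contours. The walls along which $\Omega_u$ jumps may be dense, so that the equation changes on every open set. Finally, each wall may create infinitely many new indices, whose growth has to be controlled. Dense rays and exponential growth occur already in pure $\mathrm{SU}(3)$ gauge theory \cite{wild}. We show that:

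\begin{itemize}
\item[A)] An exponential bound on $\Omega_u$ at one point off the walls implies such a bound at all points off the walls, with locally uniform constants.
\item[B)] Under these bounds and for large $R$, the Riemann--Hilbert problem behind \eqref{tba} has a unique solution near the semi-flat one. It solves \eqref{tba} and determines a hyperk\"ahler metric which is real analytic across all walls.
\end{itemize}

\noindent Together, A and B give:

\smallskip\noindent
{\it If the spectrum grows at most exponentially at one point off the walls, for instance if it is finite there, then the Gaiotto--Moore--Neitzke metric exists over every relatively compact open subset of $B$ for all large $R$.}
\smallskip

The construction arose in the study of $N=2$ gauge theories on a circle, and \cite{GMN} gives arguments for the convergence of the iteration and for continuity at the walls. When all occurring charges pair to zero, \eqref{tba} is an explicit formula, and the metrics are constructed in \cite{CT}. Formal power series solutions are studied in \cite{FGS}. Garza \cite{Ga} solves Riemann--Hilbert problems of this kind by a contraction argument and applies this to the pentagon example. Fredrickson and Zimet \cite{FZ} build model geometries near singular fibres, as the first part of a programme to make the construction rigorous. Bridgeland \cite{Br} shows that an exponential bound makes the ordered products over sectors converge. Kontsevich and Soibelman \cite{KS2} prove that convergence of these products persists in families. This is the result closest to A, but it does not bound the individual indices, which is what \eqref{tba} needs. We know of no earlier proof of A, or of B in the present generality.

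The idea behind B comes from the harmonic space method of Galperin, Ivanov, Ogievetsky and Sokatchev \cite{GIOS}, in the form given by Devchand and Spiro \cite{DS}. There, a metric is encoded in a function $\cL$, the {\it prepotential}. It is recovered from a {\it bridge}, which solves a Cauchy--Riemann equation on the twistor sphere whose right hand side is the Hamiltonian vector field of $\cL$. The decisive point is that $\cL$ obeys no field equation. We are therefore free to widen each ray to a thin sector, and to keep $\cL$ fixed while the point of $B$ crosses walls. The contour integrals then become one weakly singular surface integral. The passage between contour and harmonic descriptions is familiar in supersymmetry \cite{Ku}. No theorem of \cite{DS} is needed in our proofs.

Two further predictions of Gaiotto, Moore and Neitzke are not treated here: the extension over singular fibres, and the identification of the metric with Hitchin's metric on moduli spaces of Higgs bundles.

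\smallskip\noindent{\it Structure of the paper.}
Section \ref{basic} fixes the data and Sect.\ \ref{frames} formulates the Riemann--Hilbert problem. The two main theorems are stated in Sect.\ \ref{main}. After the technical results of Sect.\ \ref{tech}, they are proved in Sect.\ \ref{pfA} and \ref{pfB}. Section \ref{recipe} condenses the construction into five steps. The appendix contains a criterion for a triple of $2$-forms to be hyperk\"ahler.

\section{Basic notions}\label{basic}

\subsection{Charges}
Let $B$ be a connected complex manifold of dimension $r$. Let $\Gamma$ be a local system of lattices on $B$ with an integral skew form $\langle\cdot,\cdot\rangle$. We assume that the radical $\Gamma_{\rm f}$ is a constant local system and that $\Gamma/\Gamma_{\rm f}$ has rank $2r$. Put
$$\gt=\Hom(\Gamma/\Gamma_{\rm f},\C),\qquad \g^\sharp=\langle\cdot,\g\rangle\in\gt .$$
The formula $\sigma(\g^\sharp,\xi)=\xi(\g)$ defines a symplectic form $\sigma$ on $\gt$.

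A {\bf central charge} is a holomorphic section $Z$ of $\Hom(\Gamma,\C)$, constant on $\Gamma_{\rm f}$, such that $dZ$ maps each $T^{1,0}_uB$ onto a Lagrangian subspace $\Pi_u\subset\gt$ with $\Pi_u\cap\overline{\Pi_u}=0$. Then $B$ is special K\"ahler, possibly indefinite.

Let $M\to B$ be the bundle of maps $\chi\colon\Gamma_u\to U(1)$ which satisfy $\chi_{\alpha+\beta}=(-1)^{\langle\alpha,\beta\rangle}\chi_\alpha\chi_\beta$ and have a prescribed restriction to $\Gamma_{\rm f}$. Over a ball in $B$ we trivialise $\Gamma$, fix one such $\chi$, and write the others as $\chi e^{i\theta}$ with $\theta\in\gt$ real. We choose a norm on $\Gamma\otimes\R$ with $\|\g\|\ge1$ for all nonzero $\g\in\Gamma$, and write $|\cdot|$ for the operator norm on $\Hom(\Gamma,\C)$. On the latter space we use the functions
$$e_\g(x)=e^{x(\g)},\qquad X_\g=\chi_\g e_\g .$$

\subsection{The semi-flat structure}
Write the twistor parameter as $\zeta=e^w$, $w=s+i\f$, and put
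$$\xs=\pi R\,(e^{-w}Z_u+e^{w}\overline{Z_u})+i\theta,\qquad X_\g^{\rm sf}=X_\g(\xs).$$
For fixed $w$, the differential of $\xs$ on $M$ takes values in $\gt$, so $\sigma$ can be pulled back. The form $\varpi=(4\pi^2R)^{-1}(\xs)^*\sigma$ has the shape
\begin{equation}\label{shape}
\varpi=-\frac{i}{2\zeta}(\omega_1+i\omega_2)+\omega_3-\frac{i\zeta}2(\omega_1-i\omega_2),
\end{equation}
with real forms $\omega_j=\omega_j^{\rm sf}$. These are the K\"ahler forms of the {\bf semi-flat} pseudo-hyperk\"ahler metric $g^{\rm sf}$ \cite{ACD,GMN}, which is definite if the metric of $B$ is. In the coframe $(R\,dZ,d\theta)$, the forms $R\,\omega_j^{\rm sf}$ do not depend on $R$.

\subsection{Spectra}
For each $u\in B$, let $\Omega_u\colon\Gamma_u\to\R$ be an even function. Classes in $\Gamma_{\rm f}$ do not contribute to \eqref{tba}, so we take $\Omega_u$ to vanish on them. Put
$$\bO_u(\g)=\sum_{m|\g}m^{-2}\,\Omega_u(\g/m),$$
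and call $\g$ {\bf active} at $u$ if $\bO_u(\g)\ne0$. We assume the support property:
\begin{itemize}
\item[(S1)] Locally on $B$ there is $c>0$ with $|Z_u(\g)|\ge c\|\g\|$ whenever $\g$ is active at $u$.
\end{itemize}
Let $\f_u(\g)=\arg(-Z_u(\g))$. To an angle $\ell$ we attach the $\gt$-valued series
\begin{equation}\label{rayfield}
v_{u,\ell}=\sum_{\f_u(\g)\equiv\ell}\bO_u(\g)X_\g\,\g^\sharp
=-\sum_{\f_u(\g)\equiv\ell}\Omega_u(\g)\log(1-X_\g)\,\g^\sharp .
\end{equation}
It is the Hamiltonian vector field of $\sum\bO_u(\g)X_\g$ along the cosets of $\gt$. Its formal time-one flow $S_{u,\ell}$ is a symplectic map of the form $\id+\sum f_\g e_\g$, with $f_\g\in\gt$.

For $a\le b<a+\pi$, let $S_u(a,b)$ be the composite of the $S_{u,\ell}$ with $a<\ell\le b$, smaller angles acting first. By (S1), each coefficient involves only finitely many factors. We put $S_u(b,a)=S_u(a,b)^{-1}$. The wall-crossing formula is the continuity condition of \cite{KS1}:
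\begin{itemize}
\item[(S2)] If neither $a$ nor $b$ is the argument of a nonzero element of $Z_{u_0}(\Gamma)$, then each coefficient of $S_u(a,b)$ is constant on some neighbourhood of $u_0$.
\end{itemize}
The neighbourhood may depend on the coefficient. Conventions in the literature differ by the sign of the pairing.

\begin{definition}
A {\bf spectrum} is a family $\Omega_u$ satisfying (S1) and (S2). A point $u$ is {\bf generic}, or off the walls, if any two active classes with the same angle pair to zero. The spectrum is {\bf convergent} at $u$ if $\sum|\bO_u(\g)|e^{-\rho\|\g\|}<\infty$ for some $\rho$.
\end{definition}

By M\"obius inversion, convergence is equivalent to an exponential bound on $\Omega_u$. At a generic point, the functions $X_\g$ occurring in $v_{u,\ell}$ are constant along its flow. Hence
\begin{equation}\label{linearflow}
S_{u,\ell}=\id+v_{u,\ell}\qquad(u\text{ generic}).
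\end{equation}

Generic points are dense. Indeed, let $\langle\beta,\g\rangle\neq0$ and suppose that $\Im(Z(\beta)\overline{Z(\g)})$ vanishes on an open set. Then $Z(\beta)/Z(\g)$ is a real constant $t$. So $\beta-t\g$ annihilates $\Pi_u+\overline{\Pi_u}=\gt$, which contradicts $\langle\beta,\g\rangle\ne0$. Thus the non-generic points lie locally in countably many proper real analytic subsets.

\subsection{Small balls and cones}
Fix $\delta=1/100$. A coordinate ball $U\Subset B$ is {\bf small} if there is $\kappa>0$ such that every class $\g$ which is active at some point of $U$ satisfies
$$|Z_u(\g)|\ge2\kappa\|\g\|,\qquad|\f_u(\g)-\f_{u'}(\g)|<\delta\qquad\text{for all }u,u'\in U.$$
By (S1), every point lies in a small ball.

For an interval $I$ of length at most $2$, let $\Lambda(I)$ be the semigroup generated by the classes which, at some point of $U$, are active with angle in $I$. Sectors of opening less than $\pi$ are convex. So $\f_u(\g)$ is within $\delta$ of $I$ for all $\g\in\Lambda(I)$ and $u\in U$. The {\bf height} $h_{u,\f}(\g)=-\Re(e^{-i\f}Z_u(\g))$ is linear in $\g$, and $\cos(1+\delta)>1/2$. Therefore
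\begin{equation}\label{height}
\kappa\|\g\|\le h_{u,\f}(\g)\le C\|\g\|\qquad\text{for }\g\in\Lambda[\f-1,\f+1],\ u\in U.
\end{equation}
It follows that the formal maps $\id+f$, with $f=\sum_{\g\in\Lambda(I)}f_\g e_\g$ and $f_\g\in\gt$, form a group $G(I)$. A family of such series $f$, or of maps $\id+f$, is {\bf tame} if $|f_\g|\le C^{\|\g\|}$ with one constant $C$ for the whole family.

\section{Stokes frames}\label{frames}

Let $U$ be a small ball. We complexify $M|_U$ by the set $\cP$ of triples $(u,u',\theta)\in U\times U\times\gt$ with $|\Im\theta|<1$, using the conjugate complex structure for $u'$. We extend $\xs$ holomorphically to $\cP$ by writing $\overline{Z_{u'}}$ for $\overline{Z_u}$. Then
$$\Re \xs(\g)=-\pi R\big(e^{-s}h_{u,\f}(\g)+e^sh_{u',\f}(\g)\big)-\Im\theta(\g).$$
By \eqref{height}, for $\g\in\Lambda[\f-1,\f+1]$ and $\xi\in\gt$ with $|\xi|\le3$,
\begin{equation}\label{mono}
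|e_\g(\xs+\xi)|\le\exp\big(-(2\pi\kappa R\cosh s-4)\|\g\|\big).
\end{equation}
Hence, for each tame family there is $R_0$ such that its members $f$ with support in $\Lambda[\f-1,\f+1]$ satisfy
\begin{equation}\label{eval}
|f(\xs+\xi)|\le e^{-\kappa R\cosh s}\qquad(R\ge R_0,\ |\xi|\le3).
\end{equation}
By Cauchy's inequality, the derivative of $f$ along $\gt$ obeys the same bound for $|\xi|\le2$.

Let $u_0\in U$ be a generic point at which the spectrum is convergent. The maps $S_{u_0}(a,b)$ with $|a-b|\le1$ form a tame family (Corollary \ref{tame}), so the following makes sense for large $R$. Put $\eta=1/5$.

\begin{definition}
A {\bf Stokes frame based at $u_0$}, at a point of $\cP$, is a family of holomorphic maps $y_a$, $a\in\R$, from the strips $|\Im w-a|<\eta$ to $\Hom(\Gamma,\C)$, such that:
\begin{itemize}
\item[a)] $y_{a+2\pi}(w+2\pi i)=y_a(w)$, and $y_b=S_{u_0}(a,b)\circ y_a$ on overlaps;
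\item[b)] $y_a-\xs$ takes values in $\gt$ and has norm at most $1/2$;
\item[c)] $y_a-\xs$ has uniform limits $c_\pm$ as $s\to\pm\infty$, independent of $a$, with $c_++c_-=0$.
\end{itemize}
\end{definition}

At a real point $(u,\theta)$ with $u=u_0$, this is the Riemann--Hilbert problem of \cite{GMN}, written so as to allow dense rays. For $u\ne u_0$, the central charge has moved while the jumps are kept fixed. This is how we differentiate with respect to $u$ when the walls are dense.

\section{The main theorems}\label{main}

\subsection{Convergence under wall-crossing}

\begin{theo}\label{A}
Suppose that a spectrum is convergent at one generic point of $B$. Then for every small ball $U$ there are $\rho$ and $C$ such that
$$\sum_\g|\bO_u(\g)|\,e^{-\rho\|\g\|}\le C\qquad\text{for all generic }u\in U .$$
\end{theo}

\subsection{Existence of the metric}

\begin{theo}\label{B}
Suppose that a spectrum is convergent at one generic point of $B$. Let $B_0\Subset B$ be open, and cover its closure by finitely many small balls. There is $R_0$ such that the following hold for $R\ge R_0$, for each ball $U$ of the cover and for all generic $u_0,u_1\in U$.
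\begin{itemize}
\item[i)] At each point of $M|_U$ there is exactly one Stokes frame $(y_a)$ based at $u_0$. It depends real analytically on the point.
\item[ii)] Over $u_0$, the functions $X_\g(\zeta)=X_\g(y_{\Im w}(w))$ solve \eqref{tba} for every $\zeta$ off the active rays. The sum over $\g$ converges absolutely.
\item[iii)] The frame based at $u_1$ is $(T_a\circ y_a)$, where the $T_a$ are holomorphic symplectic maps independent of $\zeta$ and of the point of $M|_U$.
\item[iv)] The forms $(4\pi^2R)^{-1}y_a^*\sigma$ patch together to one family $\varpi(\zeta)$ on $M|_{B_0}$, of the shape \eqref{shape}. Its coefficients $\omega_j$ are the K\"ahler forms of a real analytic pseudo-hyperk\"ahler metric $g$, of the same signature as $g^{\rm sf}$.
\item[v)] There is $c>0$ such that $g-g^{\rm sf}=O(e^{-cR})$ on $M|_{B_0}$, with all derivatives. If $u_0\in B_0$, $\varepsilon>0$ and $\mu$ is the least value of $|Z_{u_0}|$ on the classes active at $u_0$, then $g-g^{\rm sf}=O(e^{-2\pi(1-\varepsilon)\mu R})$ near the fibre over $u_0$.
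\end{itemize}
\end{theo}

\section{Series on cones and functions on the cylinder}\label{tech}

\subsection{Series on cones}
Fix a small ball $U$ and an interval $I$ of length at most $2$. Let $h$ be the height at the midpoint of $I$ and at some point of $U$. Put
$$\|f\|_\rho=\sum|f_\g|e^{-\rho h(\g)}.$$
For scalar series this norm is submultiplicative, because $h$ is linear. By \eqref{height}, a family is tame if and only if it is bounded in some $\|\cdot\|_\rho$, and its norms then tend to zero uniformly as $\rho\to\infty$. All constants below are independent of $I$.

\begin{lem}\label{comp}
If $\|k\|_\rho,\|k'\|_\rho\le\kappa$, then
\begin{gather*}
\|f\circ(\id+k)\|_\rho\le\|f\|_{\rho-1},\\
\|f\circ(\id+k)-f\circ(\id+k')\|_\rho\le\kappa^{-1}\|f\|_{\rho-2}\|k-k'\|_\rho .
\end{gather*}
\end{lem}

\begin{proof}
We have $f\circ(\id+k)=\sum f_\g e_\g\exp k(\g)$, and $\|k(\g)\|_\rho\le\kappa\|\g\|\le h(\g)$. This gives the first estimate. The second follows from
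$$\|e^{k(\g)}-e^{k'(\g)}\|_\rho\le\|\g\|e^{h(\g)}\|k-k'\|_\rho\le\kappa^{-1}e^{2h(\g)}\|k-k'\|_\rho.\qedhere$$
\end{proof}

These estimates also show that formal composition agrees with the composition of maps wherever $|e_\g|\le e^{-\rho h(\g)}$ on $\Lambda(I)$.

Fix $u\in U$. Let $P_b$ and $P_{b-}$ be the projections onto the terms with $\f_u(\g)\le b$ and $\f_u(\g)<b$, respectively. The last estimate in the next lemma is the source of Theorem \ref{A}.

\begin{lem}\label{factor}
Let $F=\id+f\in G(I)$, and let $P$ be $P_b$ or $P_{b-}$. There is a unique factorisation $F=F^+\circ F^-$ in $G(I)$ such that $F^--\id$ is fixed by $P$ and $F^+-\id$ is killed by $P$. Write $(F^-)^{-1}=\id+k_b$ or $\id+k_{b-}$, respectively. If $\|f\|_{\rho-2}\le\kappa/2$, then
$$\|k_b\|_\rho\le\kappa,\qquad\|k_{b-}\|_\rho\le\kappa,\qquad\sum_{b\in\R}\|k_b-k_{b-}\|_\rho\le\kappa .$$
\end{lem}

\begin{proof}
The classes kept by $P$ form a semigroup, so the admissible $F^-$ form a group. Since $F\circ(\id+k)=\id+k+f\circ(\id+k)$, the factorisation is equivalent to
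\begin{equation}\label{keq}
k=-P\big[f\circ(\id+k)\big].
\end{equation}
This has a unique formal solution, by induction on the height.

Let $m$ be the scalar series with non-negative coefficients which solves
$$m=\sum|f_\g|\,e_\g\exp(\|\g\|m).$$
The iterates of this equation, starting from $0$, increase to $m$. As in Lemma \ref{comp}, they have norm at most $\|f\|_{\rho-1}\le\kappa/2$. Hence $\|m\|_\rho\le\kappa/2$. By induction on the height, $m$ majorises $f\circ(\id+k)$ and $k$ coefficientwise, {\it whatever the choice of $P$}. This proves the first two bounds.

Subtracting the two equations \eqref{keq} gives
$$k_b-k_{b-}=-(P_b-P_{b-})\big[f\circ(\id+k_b)\big]-P_{b-}\big[f\circ(\id+k_b)-f\circ(\id+k_{b-})\big].$$
By Lemma \ref{comp}, the last term has norm at most $\frac12\|k_b-k_{b-}\|_\rho$. So
$$\|k_b-k_{b-}\|_\rho\le2\|(P_b-P_{b-})m\|_\rho.$$
The projections $P_b-P_{b-}$ select disjoint sets of terms. Summing over $b$ gives the third bound.
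\end{proof}

\begin{cor}\label{tame}
Composites and inverses of tame families in $G(I)$ are tame. If $\sum|\bO_u(\g)|e^{-\rho\|\g\|}\le C$ on a set of generic points $u\in U$, then the corresponding $S_u(a,b)$ with $|a-b|\le1$ form a tame family.
\end{cor}

\begin{proof}
For composites use Lemma \ref{comp}. For inverses use Lemma \ref{factor} with $b$ so large that $P_b$ is the identity.

For the last claim, choose $\rho'$ with $\sum_{a<\ell\le b}\|v_{u,\ell}\|_{\rho'-1}\le\kappa$, uniformly in $u,a,b$. By \eqref{linearflow}, composing $\id+k$ with one more factor replaces $k$ by $k+v_{u,\ell}\circ(\id+k)$. By Lemma \ref{comp} and induction, every finite ordered product has $\|k\|_{\rho'}\le\kappa$. The bound passes to the coefficientwise limit.
\end{proof}

\subsection{Functions on the cylinder}
On the cylinder $\C/2\pi i\mathbb Z$, the role of the operator $H_{++}$ of \cite{DS} is played by
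$$\sH=\partial_\f-i\partial_s=-2i\,\partial_{\bar w}.$$
We invert it by
$$(\cG q)(w)=\frac1{4\pi i}\iint\coth\Big(\frac{w'-w}2\Big)\,q(w')\,ds'\,d\f' .$$
The kernel equals $(\zeta'+\zeta)/(\zeta'-\zeta)$. Call a bounded function {\bf balanced} if it has uniform limits as $s\to\pm\infty$ and their sum is zero.

\begin{lem}\label{green}
Let $q$ be measurable, with $|q|\le Ae^{-\kappa R\cosh s}$ and $R\ge1$. Then $\cG q$ is the only continuous balanced weak solution of $\sH\xi=q$. It satisfies $|\cG q|\le CAe^{-\kappa R}$, with $C$ depending only on $\kappa$, and it lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$.
\end{lem}

\begin{proof}
The kernel is bounded away from $w'=w$, where it has a simple pole with residue $2$. This gives $\sH\cG q=q$, continuity and the bound. The kernel tends to $\mp1$ as $s\to\pm\infty$, so $\cG q$ is balanced. A balanced holomorphic function vanishes, by Liouville's theorem. The last claim is the Calder\'on--Zygmund estimate.
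\end{proof}

\section{The persistence of convergence}\label{pfA}
\centerline{\sc Proof of Theorem \ref{A}}
\smallskip

We first write the wall-crossing formula as a change of gauge. A related gluing description is used in \cite{KS2}.

\begin{lem}\label{gauge}
Let $u_0,u_1$ lie in a small ball $U$. There are formal symplectic maps $T_a\in G[a-\delta,a+\delta]$, with $T_{a+2\pi}=T_a$, such that
\begin{equation}\label{Teq}
T_b\circ S_{u_0}(a,b)=S_{u_1}(a,b)\circ T_a\qquad\text{for }|a-b|\le1/2 .
\end{equation}
\end{lem}

\begin{proof}
For a given pair $a,b$ we compute in $G[\f-1,\f+1]$, where $\f=(a+b)/2$. The terms of height greater than $n$ define a normal subgroup.

For $b=a+1/2$, the equation \eqref{Teq} has at most one solution $(T_a,T_b)$ modulo this subgroup. Indeed, two solutions give elements $E_a\in G[a-\delta,a+\delta]$ and $E_b\in G[b-\delta,b+\delta]$ which are conjugate under $S_{u_0}(a,b)$. Conjugation does not change the terms of lowest height. But $E_a$ and $E_b$ have disjoint supports, so both are trivial.

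Now fix $n$, a finite set $F$ of angles, and a path in $U$ from $u_0$ to $u_1$. At a point $u$ of the path, choose for each $a\in F$ an angle $a'$ within $\delta$ of $a$ which is not the argument of a nonzero element of $Z_u(\Gamma)$. By (S2), the finitely many maps $S(a',b')$, for $a,b\in F$ with $|a-b|\le1/2$, are constant up to height $n$ near $u$. By compactness, the path splits into finitely many arcs, on each of which one such choice works.

For an arc from $p$ to $q$, put $T_a=S_q(a',a)\circ S_p(a,a')$. Up to height $n$,
\begin{align*}
T_b\,S_p(a,b)&=S_q(b',b)\,S_p(a',b')\,S_p(a,a')\\
&=S_q(b',b)\,S_q(a',b')\,S_p(a,a')=S_q(a,b)\,T_a .
\end{align*}
Composing over the arcs solves \eqref{Teq} up to height $n$ for all pairs in $F$, by symplectic maps in the required groups.

If $F$ contains $a$ and $a+1/2$, the uniqueness shows that each coefficient of $T_a$ is independent of all choices once $n$ is large. The coefficientwise limits have the stated properties.
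\end{proof}

Suppose now that a small ball $U$ contains a generic point $u_0$ at which the spectrum is convergent. Let $u\in U$ be generic, and apply Lemma \ref{gauge} with $u_1=u$. Fix $a$, and put $b=a+1/2$ and $F=S_{u_0}(a,b)$. By Corollary \ref{tame}, $F$ satisfies the hypothesis of Lemma \ref{factor} in $G[a-\delta,b+\delta]$, with $\rho$ independent of $u$ and $a$.

For $a+2\delta<\ell<b-2\delta$, equation \eqref{Teq} gives
\begin{equation}\label{split}
F=\big(T_b^{-1}\circ S_u(\ell,b)\big)\circ\big(S_u(a,\ell)\circ T_a\big).
\end{equation}
The first bracket involves only classes with $\f_u>\ell$, and the second only classes with $\f_u\le\ell$. So \eqref{split} is the factorisation of Lemma \ref{factor} for $P_\ell$. Moving $S_{u,\ell}$ from the second bracket to the first gives the factorisation for $P_{\ell-}$.

Write $(\id+k_\ell)^{-1}=\id+f_\ell$. Then $S_{u,\ell}=(\id+f_\ell)\circ(\id+k_{\ell-})$. Subtracting $\id=(\id+f_\ell)\circ(\id+k_\ell)$ and using \eqref{linearflow}, we get
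$$v_{u,\ell}=(k_{\ell-}-k_\ell)+f_\ell\circ(\id+k_{\ell-})-f_\ell\circ(\id+k_\ell).$$
The $f_\ell$ form a tame family, uniformly in $u$. So there is $\rho'\ge\rho$, independent of $u$, with $\|f_\ell\|_{\rho'-2}\le\kappa$. Lemmas \ref{comp} and \ref{factor} now give
$$\sum_{a+2\delta<\ell<b-2\delta}\|v_{u,\ell}\|_{\rho'}\le2\sum_\ell\|k_\ell-k_{\ell-}\|_{\rho}\le2\kappa .$$
Finitely many such intervals cover the circle. Moreover, $|\g^\sharp|$ is bounded away from zero for $\g\notin\Gamma_{\rm f}$. By \eqref{rayfield} and \eqref{height}, this proves the required bound on $U$.

Two overlapping small balls share a generic point, and $B$ is connected. Hence the bound holds on every small ball. \qed

\begin{cor}\label{Ttame}
Under the hypothesis of Theorem \ref{A}, the maps $T_a$, for all $a$ and all generic $u_0,u_1\in U$, form a tame family.
\end{cor}

\begin{proof}
By Theorem \ref{A} and Corollary \ref{tame}, the sector products at all generic points of $U$ form a tame family. By \eqref{split} with $\ell=a+1/4$, the inverse of $T_a$ is $(\id+k_\ell)\circ S_{u_1}(a,\ell)$.
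\end{proof}

\section{The prepotential and its bridge}\label{pfB}
\centerline{\sc Proof of Theorem \ref{B}}
\smallskip

We work over one ball $U$ of the cover, with a generic point $u_0\in U$. We increase $R_0$ finitely many times. By Theorem \ref{A} and Corollary \ref{Ttame}, this can be done independently of $u_0$.

\medskip\noindent{\bf Step 1: The prepotential.}
Give each active angle $\ell$ the weight
$$\lambda_\ell=\sum_{\f_{u_0}(\g)\equiv\ell}|\bO_{u_0}(\g)|\,|\g^\sharp|\,e^{-\rho_0\|\g\|}.$$
We take $\rho_0$ so large that the total weight $\lambda$ of one period is at most $\delta$. Define a strictly increasing function by
$$\tau(a)=\Big(1-\frac\lambda{2\pi}\Big)a+\sum_{0<\ell\le a}\lambda_\ell\quad(0\le a\le2\pi),\qquad\tau(a+2\pi)=\tau(a)+2\pi .$$
Then $|\tau(a)-a|\le\lambda$. Also $\tau(a+\pi)=\tau(a)+\pi$, since $\Omega$ is even. The intervals $J_\ell=(\tau(\ell)-\lambda_\ell,\tau(\ell)]$ are disjoint and are ordered like the rays. The {\bf prepotential} is
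\begin{equation}\label{prepot}
\cL(t,x)=\lambda_\ell^{-1}\sum_{\f_{u_0}(\g)\equiv\ell}\bO_{u_0}(\g)X_\g(x)\qquad\text{for }t\in J_\ell,
\end{equation}
and $\cL(t,x)=0$ if $t$ lies in no $J_\ell$.

Its Hamiltonian vector field $V_t$ equals $v_{u_0,\ell}/\lambda_\ell$ on $J_\ell$. It is supported in $\Lambda[t-\delta,t+\delta]$, and its coefficients are bounded by $e^{\rho_0\|\g\|}$. So the $V_t$ form a tame family, and \eqref{eval} applies to them. As $\Omega$ is real and even, and $\chi_{-\g}=\overline{\chi_\g}$, we have
\begin{equation}\label{real}
V_{t+\pi}(-\bar x)=-\overline{V_t(x)} .
\end{equation}

\medskip\noindent{\bf Step 2: The bridge.}
A {\bf bridge} is a map $x=\xs+\xi$ on the cylinder which is a weak solution of
\begin{equation}\label{bridge}
\sH x=V_\f(x),
\end{equation}
where $\xi$ is $\gt$-valued, continuous and balanced, with $|\xi|\le1$.

\begin{lem}\label{exist}
For $R\ge R_0$ there is exactly one bridge at each point of $\cP$. It depends holomorphically on the point and satisfies $|\xi|\le Ce^{-\kappa R}$. At the points of $M$,
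\begin{equation}\label{realx}
x(s,\f)=-\overline{x(-s,\f+\pi)} .
\end{equation}
\end{lem}

\begin{proof}
Since $\sH\xs=0$, Lemma \ref{green} shows that bridges correspond to fixed points of
$$\xi\longmapsto\cG\big[V_\f(\xs+\xi)\big]$$
in the closed unit ball of bounded continuous functions. By \eqref{eval} and Lemma \ref{green}, both the size and the Lipschitz constant of this map are at most $Ce^{-\kappa R}$. So it is a contraction for large $R$. The iterates starting from $0$ are holomorphic on $\cP$ and converge uniformly.

At real points, $\xs$ satisfies \eqref{realx}. By \eqref{real}, the right hand side of \eqref{realx} is then again a bridge, and uniqueness gives the identity.
\end{proof}

\medskip\noindent{\bf Step 3: Stokes frames.}
Let $\Phi_{t',t}$ be the flow of $V$ from time $t$ to time $t'$. By \eqref{eval}, it is defined near $\xs(w)+\xi$ when $|\xi|\le1$ and $t,t'$ are within $1/4$ of $\Im w$. It moves such points by at most $e^{-\kappa R\cosh s}$. It is holomorphic and symplectic, and Lipschitz in $t$ and $t'$. Moreover,
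\begin{equation}\label{flow}
\Phi_{\tau(b),\tau(a)}=S_{u_0}(a,b).
\end{equation}
Indeed, this is clear if we keep only finitely many rays and set $V_t=0$ on the other intervals. As more rays are kept, the left hand side converges by Gronwall's inequality. The right hand side converges coefficientwise within a tame family, hence uniformly by \eqref{mono}.

\begin{lem}\label{corr}
If $x$ is the bridge, then
\begin{equation}\label{ya}
y_a(w)=\Phi_{\tau(a),\f}\big(x(w)\big),\qquad\f=\Im w,
\end{equation}
is the only Stokes frame based at $u_0$.
\end{lem}

\begin{proof}
For almost every $\f$, we have $\partial_\f\Phi_{t,\f}=-d\Phi_{t,\f}\cdot V_\f$. Let $x$ and $y_a$ be any two maps in $W^{1,p}_{\rm loc}$, $p>2$, related by \eqref{ya}. Since $d\Phi$ is complex linear, the chain rule gives
$$\sH y_a=d\Phi_{\tau(a),\f}\cdot\big(\sH x-V_\f(x)\big).$$
So $y_a$ is holomorphic if and only if $x$ solves \eqref{bridge} on the strip.

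If $x$ is the bridge, then a) follows from \eqref{flow}. Properties b) and c) follow from Lemma \ref{exist} and the bound on the displacement.

Conversely, given a Stokes frame, define $x$ on each strip by \eqref{ya}. By a) and \eqref{flow}, the definitions agree on overlaps and descend to the cylinder. By b) and c), $x-\xs$ is balanced and has norm at most $1$. So $x$ is the bridge.
\end{proof}

This proves i). It also shows that the frame does not depend on $\rho_0$.

Let $u_1\in U$ be generic, and let $T_a$ be as in Lemma \ref{gauge}. By Corollary \ref{Ttame} and \eqref{eval}, $T_a$ is holomorphic near $y_a(w)$ and moves this point by at most $e^{-\kappa R\cosh s}$. By \eqref{Teq}, the family $(T_a\circ y_a)$ is a Stokes frame based at $u_1$. Uniqueness gives iii).

\medskip\noindent{\bf Step 4: The integral equation.}
Take a point of $M$ over $u_0$, and put $x^\flat(w)=y_{\Im w}(w)$. For an active angle $\ell$, let
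$$j_\ell=v_{u_0,\ell}\circ y_\ell=\sum_{\f_{u_0}(\g)\equiv\ell} j_\g,\qquad j_\g=\bO_{u_0}(\g)\,X_\g(y_\ell)\,\g^\sharp .$$
These functions are holomorphic on $|\Im w-\ell|<\eta$. By \eqref{mono}, for large $R$,
\begin{equation}\label{jbound}
|j_\g|\le A_\g e^{-\kappa R\cosh s},\qquad A_\g=|\bO_{u_0}(\g)|\,|\g^\sharp|\,e^{-\rho_0\|\g\|},\qquad\sum_\g A_\g\le\delta .
\end{equation}
Since $u_0$ is generic, $v_{u_0,\ell}$ is constant along its own flow. Integrating the flow of $V$ therefore gives $y_b=y_a+\sum_{a<\ell\le b}j_\ell$.

Thus $x^\flat$ is locally the sum of a holomorphic function and of the uniformly convergent series $\sum_\ell\mathbf 1_{\{\f\ge\ell\}}j_\ell$. It is continuous at every point off the active lines. In the sense of distributions, $\sH x^\flat$ is the sum of the measures $j_\ell\,ds$ on the lines $\f=\ell$.

For $w$ off the line $\Im w'=\f_{u_0}(\g)$, put
$$K_\g(w)=\frac1{4\pi i}\int_{\Im w'=\f_{u_0}(\g)}\coth\Big(\frac{w'-w}2\Big)j_\g(w')\,dw' .$$
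Then $\sH K_\g$ is the measure $j_\g\,ds$ on this line. If $w$ is within $\eta/4$ of the line, we may move the contour by $\eta/2$ away from $w$ without crossing the pole. So \eqref{jbound} gives $|K_\g|\le CA_\g$, uniformly in $w$. Also, $K_\g$ has opposite limits as $s\to\pm\infty$.

Hence $\sum K_\g$ converges absolutely and uniformly off the active lines. The function $x^\flat-\xs-\sum K_\g$ is bounded and weakly holomorphic, so it is constant almost everywhere. It is continuous at each point off the active lines, so it takes this constant value at all of them. Its limits at the two ends are opposite, so the constant is zero. Thus
$$x^\flat=\xs+\sum_\g K_\g .$$
Evaluating on $\beta$, exponentiating and using \eqref{rayfield} gives \eqref{tba}. The passage from $\bO$ to $\Omega$ rearranges an absolutely convergent series, because $\Omega_{u_0}$ is exponentially bounded. This proves ii).

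\medskip\noindent{\bf Step 5: The metric.}
Put $\varpi=(4\pi^2R)^{-1}x^*\sigma$ on $M|_U$. A period of $\theta$ changes $x$ by a constant, so $\varpi$ is well defined. For each $\zeta$ it is closed, real analytic and of rank at most $2r$.

The maps $\Phi$ are symplectic and do not depend on the point of $M$. Hence $x^*\sigma=y_a^*\sigma$, and $\varpi$ is holomorphic in $\zeta\in\C^*$.

By Lemma \ref{exist} and Cauchy's inequalities on $\cP$, all derivatives of $\xi$ along $M$ are $O(e^{-\kappa R})$, uniformly in $w$ and over compact subsets of $U$. As $\Pi_u$ is Lagrangian, the terms $\zeta^{\pm2}$ are absent from $(\xs)^*\sigma$. So $\varpi=O(|\zeta|+|\zeta|^{-1})$, and $\varpi$ is a Laurent polynomial with powers $-1,0,1$. By \eqref{realx}, $\overline{\varpi(-1/\bar\zeta)}=\varpi(\zeta)$. Therefore $\varpi$ has the shape \eqref{shape}, with closed real forms $\omega_j$.

By iii), $\varpi$ does not depend on $u_0$. On a component of the intersection of two balls of the cover, we may thus use one base point for both. For large $R$, the frame obtained from either ball satisfies b) in the norm of the other. By uniqueness the two frames agree, up to the shift which accounts for the choice of $\chi$. So $\varpi$ is globally defined.

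Choose compact subsets of the balls which still cover $\overline{B_0}$. Comparing with the semi-flat forms on $|\zeta|=1$, we get $\omega_j-\omega_j^{\rm sf}=O(e^{-\kappa R})$ over these sets, with all derivatives. The forms $\omega_j^{\rm sf}$ and their inverses are bounded by powers of $R$. Hence the $\omega_j$ are nondegenerate for large $R$.

The residue of $\varpi$ at $0$ and its values at $\zeta=1$ and $\zeta=i$ are nonzero multiples of
$$\omega_1+i\omega_2,\qquad\omega_3-i\omega_1,\qquad\omega_3-i\omega_2 .$$
These forms therefore have rank at most $2r$. By Lemma \ref{triple}, the $\omega_j$ define a pseudo-hyperk\"ahler metric $g=\omega_1\omega_3^{-1}\omega_2$. The same formula gives $g^{\rm sf}$, so $g-g^{\rm sf}=O(e^{-\kappa R/2})$ with all derivatives. In particular, the signatures agree for large $R$. This proves iv) and the first part of v).

For the second part of v), we may assume $\varepsilon<1$. Increase $\rho_0$, so that $\lambda$ becomes small, and restrict $u,u'$ to a small neighbourhood of $u_0$. Then every class occurring in $V_\f$ has heights $h_{u,\f}(\g)$ and $h_{u',\f}(\g)$ at least $(1-\varepsilon/2)|Z_{u_0}(\g)|$. Since $|Z_{u_0}(\g)|\ge\max(\mu,2\kappa\|\g\|)$, for large $R$ we obtain
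$$|V_\f(\xs+\xi)|\le C\exp\big(-2\pi(1-\varepsilon/2)\mu R\cosh s\big).$$
Hence $\xi=O(e^{-2\pi(1-\varepsilon/2)\mu R})$ on a fixed complex neighbourhood of the fibre. The preceding estimates lose only powers of $R$, and the claim follows. \qed

\begin{rem}
Suppose that $\Omega_u$ is finitely supported and constant near $u_0$, and that $a$ is not an active angle at $u_0$. For $u_1$ near $u_0$, the construction in Lemma \ref{gauge} gives $T_a=\id$. So $\varpi$ is then obtained by differentiating the solution of \eqref{tba} in the ordinary sense, as prescribed in \cite{GMN}.
\end{rem}

\section{Construction of the metric from a spectrum}\label{recipe}

To compute the metric over a small ball $U$, one needs the spectrum at only one generic point $u_0\in U$.

\smallskip\noindent{\bf Step 1.} {\it Widen the rays.} Compute the weights $\lambda_\ell$ and the intervals $J_\ell$.

\smallskip\noindent{\bf Step 2.} {\it Form the prepotential} \eqref{prepot} and its Hamiltonian vector field $V$.

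\smallskip\noindent{\bf Step 3.} {\it Find the bridge} by iterating $\xi\mapsto\cG[V_\f(\xs+\xi)]$ from $\xi=0$. Each iteration reduces the error by a factor $O(e^{-\kappa R})$, however many walls cross $U$.

\smallskip\noindent{\bf Step 4.} {\it Read off the K\"ahler forms} from $(4\pi^2R)^{-1}(\xs+\xi)^*\sigma$, using \eqref{shape}.

\smallskip\noindent{\bf Step 5.} {\it Form the metric} $g=\omega_1\omega_3^{-1}\omega_2$.

\appendix
\section{Triples of closed $2$-forms}

The following is a version of Hitchin's lemma \cite{Hi}. We include the proof to cover all signatures. Two-forms are regarded as maps $TM\to T^*M$.

\begin{lem}\label{triple}
Let $\omega_1,\omega_2,\omega_3$ be closed nondegenerate real $2$-forms on a manifold of dimension $4r$. Suppose that $\omega_j+i\omega_k$ has rank at most $2r$ whenever $j\ne k$. Then $g=\omega_1\omega_3^{-1}\omega_2$ is a pseudo-hyperk\"ahler metric whose K\"ahler forms are the $\omega_j$, up to a common sign.
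\end{lem}

\begin{proof}
Put $I=\omega_3^{-1}\omega_2$, $J=\omega_1^{-1}\omega_3$ and $K=\omega_2^{-1}\omega_1$. The $(-i)$-eigenspace of $I$ is the kernel of $\omega_2+i\omega_3$, so it has dimension at least $2r$. As $I$ is real, $I^2=-1$. Likewise $J^2=K^2=-1$. Since $JIK=1$, it follows that $IJ=K=-JI$.

Hence $g=\omega_1I=\omega_2J=\omega_3K$. The transpose of $g$ is $-\omega_2\omega_3^{-1}\omega_1=\omega_2J$, so $g$ is symmetric. The forms $gI$, $gJ$, $gK$ are $-\omega_1$, $-\omega_2$, $-\omega_3$.

The kernel of a closed form of constant rank is involutive, so $I$, $J$ and $K$ are integrable. As their fundamental forms are closed, they are parallel for the Levi-Civita connection of $g$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACD} D.~V. Alekseevsky, V. Cort\'es and C. Devchand, {\it Special complex manifolds}, J. Geom. Phys. {\bf 42} (2002), 85--105.
\bibitem{Br} T. Bridgeland, {\it Riemann--Hilbert problems from Donaldson--Thomas theory}, Invent. Math. {\bf 216} (2019), 69--124.
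\bibitem{CT} V. Cort\'es and I. Tulli, {\it Quaternionic K\"ahler metrics associated to special K\"ahler manifolds with mutually local variations of BPS structures}, Ann. Henri Poincar\'e {\bf 23} (2022).
\bibitem{DS} C. Devchand and A. Spiro, {\it On pseudo-hyperk\"ahler prepotentials}, J. Math. Phys. {\bf 57} (2016), 102501.
\bibitem{FGS} S.~A. Filippini, M. Garcia-Fernandez and J. Stoppa, {\it Stability data, irregular connections and tropical curves}, Selecta Math. {\bf 23} (2017).
\bibitem{FZ} L. Fredrickson and M. Zimet, {\it Hyperk\"ahler manifolds from Riemann--Hilbert problems I: Ooguri--Vafa-like model geometries}, preprint (2025).
\bibitem{GMN} D. Gaiotto, G.~W. Moore and A. Neitzke, {\it Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. {\bf 299} (2010), 163--224.
\bibitem{wild} D. Galakhov, P. Longhi, T. Mainiero, G.~W. Moore and A. Neitzke, {\it Wild wall crossing and BPS giants}, JHEP {\bf 11} (2013), 046.
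\bibitem{GIOS} A.~S. Galperin, E.~A. Ivanov, V.~I. Ogievetsky and E.~S. Sokatchev, {\it Harmonic Superspace}, Cambridge University Press, 2001.
\bibitem{Ga} C. Garza, {\it Construction of hyperk\"ahler metrics through Riemann--Hilbert problems} I, II, preprints (2017).
\bibitem{Hi} N.~J. Hitchin, {\it The self-duality equations on a Riemann surface}, Proc. London Math. Soc. {\bf 55} (1987), 59--126.
\bibitem{KS1} M. Kontsevich and Y. Soibelman, {\it Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem{KS2} M. Kontsevich and Y. Soibelman, {\it Analyticity and resurgence in wall-crossing formulas}, Lett. Math. Phys. {\bf 112} (2022).
\bibitem{Ku} S.~M. Kuzenko, {\it Projective superspace as a double-punctured harmonic superspace}, Int. J. Mod. Phys. A {\bf 14} (1999), 1737--1758.
\bibitem{Ne} A. Neitzke, {\it Notes on a new construction of hyperk\"ahler metrics}, in: Homological Mirror Symmetry and Tropical Geometry, Springer, 2014.
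\end{thebibliography}

\end{document}
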